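# A one-page proof of the quantitative Jaffard theorem, with the optimal bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gröchenig and Klotz proved that inversion preserves polynomial off-diagonal decay of matrices, with polynomial control of the constant. We prove this by a single conjugation with a bounded diagonal matrix. The proof is self-contained, covers every decay rate $r>1$ at once, and gives the best known bound, which is due to Shin and Sun. We also show that this bound is optimal for every $r>1$.

## 1. Introduction

Fix $r>1$. For a complex matrix $A=(A(i,j))_{i,j\in\mathbb Z}$, let $\|A\|$ be its operator norm on $\ell^2(\mathbb Z)$, and put
$$\|A\|_{\mathcal J}=\sup_{i,j}\,(1+|i-j|)^r|A(i,j)|.$$
Constants implied by $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $r$. Throughout, $A$ is boundedly invertible on $\ell^2(\mathbb Z)$, and
$$C=\|A\|_{\mathcal J}<\infty,\qquad K=\|A^{-1}\|.$$

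Jaffard [7] proved that $\|A^{-1}\|_{\mathcal J}<\infty$. The quantitative Jaffard theorem of Gröchenig and Klotz [6, Theorem 1.2] states that
$$\|A^{-1}\|_{\mathcal J}\lesssim C^{2r+2+\frac2{r-1}}\,K^{2r+3+\frac2{r-1}}.\tag{1}$$
(The arXiv statement of that theorem omits the factor $(1+|k-l|)^{-r}$ by a misprint. The full statement (1) is in Proposition 3.3(ii) there.)

### Previous proofs

Gröchenig and Klotz deduce (1) from a theorem of Baskakov [1, Theorem 6], which contains the main difficulty.

The best known bound is due to Shin and Sun [10]:
$$\|A^{-1}\|_{\mathcal J}\lesssim K\,\Lambda(CK)^r,\qquad
\Lambda(t)=\begin{cases}t^{1/(r-1)},&1<r<2,\\ t\log(e+t),&r=2,\\ t,&r>2.\end{cases}\tag{2}$$
For $r>2$ they also show that the exponent cannot be lowered by more than one.

Their method goes back to Sjöstrand [11], and it is the simplest previous route to (1) that I know. It was developed further by Fang and Shin [3] and by Fang, Shin and Sun [4], and was recently adapted to operator-valued matrices by Merz [9]. One covers the index set by cutoff functions at a large scale and estimates their commutators with $A$. These estimates are assembled into an auxiliary matrix on a coarse lattice. One then proves a Banach algebra inequality for such matrices, sums a Neumann series in that algebra, and transfers the result back to the original lattice.

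There are also short proofs of Jaffard's qualitative theorem, based on an inequality of the form $\|A^2\|_{\mathcal J}\lesssim\|A\|_{\mathcal J}^{2-\gamma}\|A\|^\gamma$; see [12, 8]. The bounds obtained by iterating such inequalities are superpolynomial (compare [5]), so they do not give (1).

### What is new

We give a new proof of the following statement.

**Theorem 1.** *There is a constant $c_r$ such that $L=c_r\Lambda(CK)$ satisfies $L\ge1$ and*
$$|A^{-1}(k,l)|\le 2K\Big(1+\frac{|k-l|}{L}\Big)^{-r}\qquad(k,l\in\mathbb Z).\tag{3}$$
*In particular, (2) and (1) hold.*

The whole proof is in Section 2. It needs no covering, auxiliary lattice, Banach algebra or iteration, and it does not assume Jaffard's theorem.

We conjugate $A$ by a weight, which is the classical idea of Combes and Thomas [2]. The obvious weight $(L+|i-l|)^r$ fails, because the $l$-th column of the conjugated matrix need not be square summable. The new ingredient is a weight with **two centres**: half of the exponent is placed at $l$, and the other half, with the opposite sign, at $k$. This works because $(L+|m|)^{-r/2}$ is square summable exactly when $r>1$.

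Two complements follow, and neither is needed for Theorem 1. Section 3 uses the same weight to improve the finer estimate in [6] that also involves $\|A\|$. Section 4 shows that (2) is optimal for every $r>1$, including the logarithm at $r=2$. To my knowledge, this optimality is also new. The results of [6] on other algebras are not considered here.

## 2. Proof of Theorem 1

We use three elementary facts.

- If $|B(i,j)|\le B'(i,j)$ for all $i,j$, then $\|B\|\le\|B'\|$.
- A convolution matrix $(b(i-j))$ has norm at most $\sum_m|b(m)|$.
- The operator norm is at most the Hilbert–Schmidt norm.

The first two give $\|A\|\lesssim C$, so $CK\gtrsim1$.

**The weight.** Fix $k,l\in\mathbb Z$ and $L\ge1$, and put
$$h(m)=(L+|m|)^{-r/2},\qquad w(i)=\frac{h(i-k)}{h(i-l)}.$$
Both $w$ and $1/w$ are bounded, so $W=\operatorname{diag}(w)$ is boundedly invertible. We estimate the norm of
$$E=WAW^{-1}-A,\qquad E(i,j)=A(i,j)\Big(\frac{w(i)}{w(j)}-1\Big).$$
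Write $n=|i-j|$. By the triangle inequality,
$$\frac{w(i)}{w(j)}=\Big(\frac{L+|j-k|}{L+|i-k|}\cdot\frac{L+|i-l|}{L+|j-l|}\Big)^{r/2}
\le\Big(1+\frac n{L+|i-k|}\Big)^{r/2}\Big(1+\frac n{L+|j-l|}\Big)^{r/2}.\tag{4}$$

**Entries with $n\le L$.** By (4), both $w(i)/w(j)$ and $w(j)/w(i)$ are at most $(1+n/L)^r\le1+2^rn/L$. Hence
$$\Big|\frac{w(i)}{w(j)}-1\Big|\le\frac{2^rn}{L}.\tag{5}$$
So these entries of $E$ are dominated by the convolution kernel $2^rCL^{-1}(1+n)^{1-r}\mathbf 1_{n\le L}$.

**Entries with $n>L$.** The right side of (4) is at least $1$, so it also bounds $|w(i)/w(j)-1|$. Since $|A(i,j)|\le Cn^{-r}$ and $1/n\le2/(L+n)$,
$$\begin{aligned}|E(i,j)|&\le C\Big(\frac1n+\frac1{L+|i-k|}\Big)^{r/2}\Big(\frac1n+\frac1{L+|j-l|}\Big)^{r/2}\\
&\le3^rC\,\big(h(i-j)+h(i-k)\big)\big(h(i-j)+h(j-l)\big).\end{aligned}$$
Expanding the product gives four matrices. One is the convolution matrix $h(i-j)^2$, whose norm is at most
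$$\sigma:=\sum_m h(m)^2\lesssim L^{1-r}.$$
The other three are $h(i-j)h(j-l)$, $h(i-k)h(i-j)$ and $h(i-k)h(j-l)$. Each has Hilbert–Schmidt norm exactly $\sigma$.

**Conclusion.** Adding the two parts, we get, uniformly in $k$ and $l$,
$$\|E\|\le\frac{2^rC}{L}\sum_{|m|\le L}(1+|m|)^{1-r}+4\cdot3^rC\sigma
\ \lesssim\ C\cdot\begin{cases}L^{1-r},&1<r<2,\\ L^{-1}\log(e+L),&r=2,\\ L^{-1},&r>2.\end{cases}\tag{6}$$
Take $L=c_r\Lambda(CK)$ with $c_r$ large. Then $L\ge1$ and $\|E\|\le1/(2K)$. (For $r=2$, use $\log(e+L)\le(2+\log c_r)\log(e+CK)$.) Therefore
$$\|WAW^{-1}x\|\ge\|Ax\|-\|Ex\|\ge\frac{\|x\|}{2K}\qquad(x\in\ell^2),$$
that is, $\|WA^{-1}W^{-1}\|\le2K$. The $(k,l)$ entry of $WA^{-1}W^{-1}$ is
$$\frac{w(k)}{w(l)}A^{-1}(k,l)=\Big(1+\frac{|k-l|}L\Big)^rA^{-1}(k,l).$$
This proves (3).

Since $L\ge1$, (3) gives $\|A^{-1}\|_{\mathcal J}\le2KL^r$, which is (2). Finally, $\Lambda(t)^r\lesssim t^{2r+2+2/(r-1)}$ for $t\gtrsim1$, so (2) implies (1). ∎

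**Remark (other index sets and operator entries).** Let $(X,\rho)$ be a metric space whose balls of radius $R$ contain at most $b(1+R)^d$ points, and let $r>d>0$. Let the entries of $A$ be operators on a Hilbert space, with $\|A(i,j)\|\le C(1+\rho(i,j))^{-r}$. The same proof applies, with $\rho(i,j)$ in place of $|i-j|$ and Schur's test in place of the convolution bound. The Hilbert–Schmidt bound is applied only to the scalar majorants. Summing over dyadic shells gives the three cases of (6) with $r-d+1$ in place of $r$. So (3) holds with the same replacement in the definition of $\Lambda$, and with a constant depending on $r$, $d$ and $b$.

## 3. The estimate involving the condition number

Let $\kappa=\|A\|\,\|A^{-1}\|\ge1$. The first inequality of [6, Proposition 3.3(ii)] refines (1) to
$$\|A^{-1}\|_{\mathcal J}\lesssim K\,(CK)^{\frac r{r-1}}\,\kappa^{2r+1+\frac1{r-1}}.$$
The same weight gives this with a smaller power of $\kappa$.

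**Proposition 2.** *We have $\|A^{-1}\|_{\mathcal J}\lesssim K\,(CK)^{r/(r-1)}\,\kappa^r$.*

*Proof.* Let $N\ge1$ be an integer, let $L\ge2N$, and define $E$ as in Section 2. We showed that the part of $E$ with $|i-j|>L$ has norm $\lesssim CL^{1-r}\le CN^{1-r}$. For $N<|i-j|\le L$, (5) gives $|E(i,j)|\le2^r|A(i,j)|$, so this part also has norm $\lesssim CN^{1-r}$.

The remaining part is $E_N=WA_NW^{-1}-A_N$, where $A_N$ is the restriction of $A$ to the band $|i-j|\le N$. Note that $\|A_N\|\lesssim\|A\|+CN^{1-r}$. Partition $\mathbb Z$ into intervals of $N$ points. Then $E_N$ is block tridiagonal, so its norm is at most three times the supremum of the norms of its blocks.

Consider the block indexed by equal or adjacent intervals $P,Q$. Multiplying $w$ by a constant does not change $E_N$, so we may assume that $w=1$ at a point of $P$. By (5), $|w^{\pm1}-1|\lesssim N/L$ on $P\cup Q$. The block therefore has norm $\lesssim\|A_N\|N/L$. Altogether,
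$$\|E\|\lesssim CN^{1-r}+\|A\|\,N/L.$$
Choose $N\asymp(CK)^{1/(r-1)}$ and $L\asymp\kappa N$, both with large constants. Then $\|E\|\le1/(2K)$, and $\|A^{-1}\|_{\mathcal J}\le2KL^r$ follows as before. ∎

## 4. Optimality

**Theorem 3.** *For every $r>1$ and all $t\ge1$,*
$$\Phi(t):=\sup\big\{\|A^{-1}\|_{\mathcal J}:\ \|A\|_{\mathcal J}\le1,\ \|A^{-1}\|\le t\big\}\asymp t\,\Lambda(t)^r.$$

*Proof.* The upper bound is (2). For the lower bound we construct, for each integer $p\ge1$, a size $n$, a number $\tau\ge1$, a real invertible $n\times n$ matrix $T$ and a unit vector $v\in\mathbb R^n$ such that

- **(a)** $n\asymp2^p\asymp\Lambda(\tau)$ and $\|T\|_{\mathcal J}\lesssim1$;
- **(b)** $v^\top Tv=1/\tau$, $\ |(Tv)_i|\lesssim i^{-r}$, and $|(T^\top v)_i|\lesssim(n+1-i)^{-r}$;
- **(c)** $\|T^{-1}\|\le2\tau$.

Given these, define $A$ on the indices $0,\dots,n+1$ by the first matrix below, and let it be the identity on all other indices. The formula for the inverse is checked by multiplication, using $v^\top Tv=1/\tau$:
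$$A=\begin{pmatrix}1/\tau&0&0\\-Tv&T&0\\0&-v^\top T&1/\tau\end{pmatrix},\qquad
A^{-1}=\begin{pmatrix}\tau&0&0\\\tau v&T^{-1}&0\\\tau&\tau v^\top&\tau\end{pmatrix}.$$
Then $\|A\|_{\mathcal J}\lesssim1$ and $\|A^{-1}\|\lesssim\tau$. The lower left entry gives
$$\|A^{-1}\|_{\mathcal J}\ge\tau n^r\asymp\tau\Lambda(\tau)^r.$$
Dividing $A$ by a constant, we obtain $\Phi(c\tau)\gtrsim\tau\Lambda(\tau)^r$, where $c$ depends only on $r$. By (a), the numbers $\tau=\tau_p$ tend to infinity and $\tau_{p+1}\asymp\tau_p$. Since $\Phi$ is nondecreasing and $\Phi(1)\ge1$, the lower bound follows for all $t\ge1$.

**Construction for $1<r<2$.** Split $\{1,\dots,n\}$ into consecutive intervals $Q_0,\dots,Q_{2p}$ of sizes $s_a=2^{\min(a,2p-a)}$, so that $n=3\cdot2^p-2$. Put
$$u_a=s_a^{-1/2}\mathbf 1_{Q_a},\qquad d_a=s_a^{(r-1)/2},$$
and let $D$ be the diagonal matrix equal to $d_a$ on $Q_a$. The vectors $u_a$ are orthonormal. Set
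$$T=D^{-1}\Big(I-\sum_{a=1}^{2p}u_au_{a-1}^\top\Big)D^{-1},\qquad
\tau=\sum_ad_a^2\asymp n^{r-1},\qquad v=\tau^{-1/2}\sum_ad_au_a.$$

The diagonal entries of $T$ lie in $(0,1]$. Its other nonzero entries have $(i,j)\in Q_a\times Q_{a-1}$ and equal $-(s_as_{a-1})^{-r/2}$. For these entries,
$$1+|i-j|\le s_a+s_{a-1}\le3(s_as_{a-1})^{1/2}.$$
This proves (a).

Telescoping gives $Tv=\tau^{-1/2}e_1$ and $T^\top v=\tau^{-1/2}e_n$. Since $v_1=\tau^{-1/2}$, this proves (b).

Finally,
$$T^{-1}=D^2+\sum_{a>b}d_ad_b\,u_au_b^\top.$$
The first term has norm at most $\tau$, and the second has Hilbert–Schmidt norm at most $\tau$. This proves (c).

**Construction for $r\ge2$.** Let $n=2^p$ and $M=\lfloor n^{1/(2r)}\rfloor$. Let $S$ be the shift on $\mathbb R^n$ given by $(Sx)_i=x_{i-1}$, with $x_0=0$. Set
$$T=\sum_{m=1}^Mm^{-r}(I-S^m),\qquad V=\sum_{m=1}^Mm^{1-r},\qquad\tau=\frac nV,\qquad v=n^{-1/2}\mathbf 1.$$
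The reflection $i\mapsto n+1-i$ fixes $v$ and turns $T$ into $T^\top$.

We have $\|T\|_{\mathcal J}\le2^r$. Also $V\asymp1$ for $r>2$, and $V\asymp\log n$ for $r=2$. This proves (a).

The vector $(I-S^m)\mathbf 1$ is the indicator of $\{1,\dots,m\}$. Hence $v^\top Tv=V/n$, the vector $Tv$ is supported in $\{1,\dots,M\}$, and
$$0\le(Tv)_i\le2n^{-1/2}\le2M^{-r}.$$
Together with the reflection, this proves (b).

The matrix $T$ is triangular, with positive diagonal and nonpositive off-diagonal entries. So $T^{-1}$ exists and has nonnegative entries. For the vector $g_i=i+M$ and $1\le m\le M$, we have $(I-S^m)g\ge m\mathbf 1$ entrywise. Thus $Tg\ge V\mathbf 1$, and
$$T^{-1}\mathbf 1\le g/V\le2\tau\mathbf 1.$$
The row sums of $T^{-1}$ are therefore at most $2\tau$. By reflection, so are the column sums, and Schur's test gives (c). ∎
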